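\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}

\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A sum rule for the parity breaking scale of the minimal
left-right symmetric model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The parity breaking scale of the left-right model with two Higgs doublets is
shown to be protected from the spinor sector of an $SO(10)$ or $E_6$
completion. At next-to-leading order the $W_R$ mass obeys a sum rule from which
all superheavy spinor masses, the extra gauge bosons of $E_6$ and the
dimension-five operator of the $\mathbf{210}$ drop out. What remains is one
ratio of gauge boson masses, the splittings of the tensor multiplets and an
explicit Yukawa factor. Under stated perturbativity conditions, the constant in
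the sum rule is bounded analytically over all spectra of unsplit Yukawa
mediators. It lies in the range $(2.4$--$5.0)\times10^{10}$ GeV if split
spinors populate the desert, and in the range $(3.0$--$3.6)\times10^{10}$ GeV
if they are superheavy. The gauge boson mass ratio cannot exceed two unless a
Higgs representation of dimension at least 770 is used, which turns the sum
rule into a lower bound on the $W_R$ mass.
\end{abstract}

\maketitle

Neutrino masses suggest that every family contains a right-handed neutrino, and
that the standard model (SM) descends from a left-right (LR) symmetric
theory\cite{LR}. The smallest Higgs sector for such a theory consists of two
doublets. It admits a parity solution of the strong CP problem\cite{BM}, and it
ties the parity breaking scale to the vanishing of the SM quartic
coupling\cite{HH1}. Since that scale is too high for any collider, it matters
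how firmly it is fixed by grand unification (GU).

Siringo\cite{siringo} found a scale of about $10^{10}$ GeV by one-loop running,
with no thresholds and no fields beyond the minimal ones. Hall and
Harigaya\cite{HH2} added two-loop running, the thresholds of the $SO(10)$ gauge
bosons, estimates of the scalar thresholds, and the vector-like fermions that
must mediate the Yukawa couplings. Further two-loop studies are found in
Refs.~\cite{hamada,baldwin}. In the most complete analysis known to us,
Carrasco-Martinez, Hall, Harigaya and Langhoff\cite{CHHL} obtain
$10^{10}$--$10^{13}$ GeV. These works solve the equations numerically for
selected mediator spectra. The remaining thresholds are collected in an unknown
mismatch $\Delta$ of the couplings, whose size is limited by assumption.

In two other breaking chains the intermediate scale is known to be protected.
Parida\cite{parida} proved that high scale corrections to it vanish when the
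intermediate group is Pati--Salam with parity, and a similar theorem holds for
trinification\cite{dash}. There the hypercharge coupling is fixed by the other
two through the intermediate symmetry. That argument is not available for the
LR group, where the $B-L$ coupling is independent.

In this paper we show that a different cancellation protects the minimal LR
model. Following the idea of Hisano, Murayama and Yanagida\cite{HMY}, we use a
combination of couplings that is sensitive to only a few heavy masses. The
combination that fixes the parity scale turns out to vanish on every single
component of the $SO(10)$ spinor. We derive the resulting sum rule at
next-to-leading order (NLO), including the two-loop Yukawa terms that were left
out in Ref.~\cite{hamada}. We then bound its gauge part over all mediator
spectra at once, and bound the gauge boson mass ratio that enters it for an
arbitrary Higgs sector.

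The protection is not complete. Split tensor multiplets do move the parity
scale, by powers that we compute, and so do some higher dimensional operators.
The unification scale is not protected either, and we make no prediction for
the proton lifetime.

We label the multiplets of
$G_{LR}=SU(3)\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$ by their
dimensions and by $B-L$. Each family is a spinor of $SO(10)$,
\BE
\mathbf{16}=(3,2,1,\tfrac13)+(\bar3,1,2,-\tfrac13)+(1,2,1,-1)+(1,1,2,1),
\label{sixteen}
\EE
and the Higgs doublets $\chi_L$, $\chi_R$ are the color singlets of a scalar
spinor. Parity is exact until $\chi_R$ takes a vacuum expectation value (vev)
$w/\sqrt2$, which gives $W_R$ the mass $M_R=g_2w/2$. The SM Yukawa couplings
arise from the mixing of the families with fermionic mediators in the
$\mathbf{10}$ and the $\mathbf{45}$. We call \emph{spinors} the components of
$\mathbf{16}$ and $\overline{\mathbf{16}}$, and \emph{tensors} all other
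charged multiplets.

The unified group is either $SO(10)$, or $E_6$ with $G_{LR}$ inside its
$SO(10)$ subgroup. The heavy gauge bosons of $SO(10)$ are a $(3,2,2,-\frac23)$
of mass $M_X$ and a $(3,1,1,\frac43)$ of mass $M_{PS}$, and we set
$r=M_{PS}/M_X$.

We use the $\overline{\rm MS}$ couplings $a_i=2\pi/\alpha_i$ and their inverses
$u_i=1/a_i$. The index $B$ denotes the generator $\sqrt{3/8}\,(B-L)$, and the
index $1$ denotes hypercharge in the GU normalization. The logarithm
$L=\ln(M_X/M_R)$ is counted as a quantity of order $1/u$. Thus NLO means
one-loop matching together with two-loop running, where the two-loop terms are
evaluated on the one-loop trajectories. The relevant combinations, above and
below $M_R$, are
\BE
I=a_B+2a_3-3a_2,\qquad J=5a_1-9a_2+4a_3 .
\EE

A multiplet $R$ with Dynkin indices $T_i$ contributes to $I$ in proportion to
\BE
q(R)=T_B+2T_3-\tfrac32(T_L+T_R)=\Tr_R\,\hat q,\qquad
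\hat q=\tfrac38(B-L)^2+\tfrac14C_3-\tfrac12(C_L+C_R),
\label{q}
\EE
where $C_3$, $C_L$, $C_R$ are the quadratic Casimir operators. On a complete
$SO(10)$ multiplet the four indices are equal and $q=0$. On the spinor much
more is true. The quarks in Eq.(\ref{sixteen}) have
$\hat q=\frac1{24}+\frac13-\frac38$ and the leptons have
$\hat q=\frac38-\frac38$, so that
\BE
\hat q=0\quad\text{as an operator on }\mathbf{16}\text{ and }
\overline{\mathbf{16}}.
\label{zero}
\EE
The values of $q$ for the smallest tensors are listed in Table~\ref{tab}. The
gauge bosons of $G_{LR}$ have $q=6-6=0$, and the families and the doublets are
spinors. Hence $I$ does not run at one loop in the minimal model.

\begin{table}[ht]
\caption{\label{tab}The index $q$ of Eq.(\ref{q}). Complex multiplets are
counted together with their conjugates, and singlets are omitted.}
\begin{ruledtabular}
\begin{tabular}{llcr}
name & multiplet & contained in & $q$\\ \hline
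$D$ & $(3,1,1,-\frac23)$ & $\mathbf{10}$ & $3$\\
$\Phi$ & $(1,2,2,0)$ & $\mathbf{10}$ & $-3$\\
$U$ & $(3,1,1,\frac43)$ & $\mathbf{45}$ & $6$\\
$\Sigma$ & $(1,3,1,0)+(1,1,3,0)$ & $\mathbf{45}$ & $-6$\\
$O$ & $(8,1,1,0)$ & $\mathbf{45},\ \mathbf{54}$ & $6$\\
$Q$ & $(3,2,2,-\frac23)$ & $\mathbf{45},\ \mathbf{54}$ & $-6$\\
 & $(6,1,1,-\frac43)$ & $\mathbf{54}$ & $18$\\
 & $(1,3,3,0)$ & $\mathbf{54}$ & $-18$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The one-loop matching to the unified coupling $a_G$ is\cite{matching}
\BE
a_i(\mu)=a_G(\mu)+\sum_V T_i(V)\left(\frac72\ln\frac{M_V}{\mu}-\frac16\right)
-\frac16\sum_\phi T_i(\phi)\ln\frac{M_\phi}{\mu}
-\frac23\sum_f T_i(f)\ln\frac{M_f}{\mu},
\label{match}
\EE
where the sums run over heavy real vectors, physical real scalars and Weyl
fermions. We now form the combination $I$.

The two vector multiplets of $SO(10)$ have $q=\pm6$, and they contribute
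$21\ln r$. Since $\mathbf{78}=\mathbf{45}+\mathbf{16}+\overline{\mathbf{16}}
+\mathbf 1$, the extra vectors of $E_6$ contribute nothing, whatever their
masses. The heavy fermions are complete multiplets minus the light spinors, so
$\sum_fq_f=0$. The physical heavy scalars are complete multiplets minus the
light doublets and the Goldstone bosons. The latter transform like the heavy
vectors, so $\sum_\phi q_\phi=0$ as well. All dependence on $\mu$ cancels, and
\BE
I=21\ln r-\frac{21}{2}\ln{\cal S},\qquad
{\cal S}=\prod_\phi M_\phi^{\,q_\phi/63}\prod_f M_f^{\,4q_f/63}.
\label{I1}
\EE
By Eq.(\ref{zero}) no spinor mass appears in ${\cal S}$. Moreover ${\cal S}$
depends only on mass ratios among tensor scalars and among tensor fermions. At
one loop Eq.(\ref{I1}) holds for any hierarchy of masses, and therefore for any
further stage of symmetry breaking between $M_R$ and unification.

The identity (\ref{zero}) also implies a selection rule. Consider a correction
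to the gauge kinetic terms that is $SO(10)$ covariant and linear in a matrix
$P$ acting on the spinor. We have\cite{slansky}
\BE
\mathbf{16}\otimes\overline{\mathbf{16}}=\mathbf1+\mathbf{45}+\mathbf{210},
\qquad
(\mathbf{45}\otimes\mathbf{45})_{\rm sym}
=\mathbf1+\mathbf{54}+\mathbf{210}+\mathbf{770}.
\EE
Only $\mathbf1$ and $\mathbf{210}$ are common to both products, and each occurs
once. The map $P\mapsto\Tr_{16}(P\{t_a,t_b\})$, where $t_a$ are the generators,
is nonzero on both. By Schur's lemma the correction is then
$\Tr_{16}(P'\{t_a,t_b\})$, where $P'$ is a combination of the $\mathbf1$ and
$\mathbf{210}$ parts of $P$. It shifts $I$ by a multiple of
$\Tr(P'\hat q)=0$.

The vev of a $\mathbf{210}$ is such a matrix\cite{CR}. Its dimension-five
coupling to the gauge fields therefore leaves $I$ unchanged, although operators
of this kind typically split the $a_i$ by $\Delta\simeq10$\cite{HH2}. The
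$\mathbf{45}$ has no dimension-five operator. The rule does not cover the
dimension-five operator of a $\mathbf{54}$, nor generic operators of dimension
six. If they shift $I$ by $\delta I$, the value of $M_R$ found below must be
multiplied by $\exp(-2\,\delta I/21)$.

We turn to two loops, assuming from now on that all the heavy gauge bosons other
than $W_R$ and $Z'$ have masses of order $M_X$. For Weyl fermions $f$ and
complex scalars $h$ with total indices $T_i^F$ and $T_i^S$, let
$b_i=-\frac{11}{3}A_i+\frac23T_i^F+\frac13T_i^S$, where $A_i$ is the adjoint
Casimir. The general beta function\cite{twoloop} can be written as
\BE
\frac{\dd a_i}{\dd\ln\mu}=-b_i-\frac{A_i}{2}\left(5b_i+7A_i-T_i^S\right)u_i
-\sum_fT_i(f)\left(\hat C_f-\frac{y_f}{16\pi^2}\right)
-2\sum_hT_i(h)\,\hat C_h .
\label{beta}
\EE
Here $\hat C=\sum_jC_ju_j$ is summed over the four factors of $G_{LR}$, and
$y_f=(Y^aY^{a\dagger})_{ff}$ is built from the Yukawa matrices. In the second
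term we have used
$-\frac{34}{3}A_i+\frac{10}{3}T_i^F+\frac23T_i^S=5b_i+7A_i-T_i^S$.

At this order $b_iu_i=-\dd\ln a_i/\dd\ln\mu$, and the two-loop part of the flow
of $I$ becomes
\BE
\begin{split}
\left(\frac{\dd I}{\dd\ln\mu}\right)_{2}={}&
15\,\frac{\dd\ln(a_3/a_2)}{\dd\ln\mu}-(63-3T_3^S)\,u_3+(42-3T_2^S)\,u_2\\
&-\sum_fq_f\left(\hat C_f-\frac{y_f}{16\pi^2}\right)-2\sum_hq_h\hat C_h .
\end{split}
\label{I2}
\EE
The spinor fermions appear only through the total derivative. As a check,
Eq.(\ref{I2}) gives $42u_3-7u_2$ for the minimal content. Each fermionic
$\mathbf{10}$ adds $-14u_3+\frac{29}{2}u_2-\frac12u_B$, and each $\mathbf{45}$
adds $-98u_3+101u_2-3u_B$. All three expressions agree with the two-loop
matrices of Ref.~\cite{hamada}.

The masses in Eq.(\ref{I1}) are taken at their own scale, so that radiative
corrections split even the mediators that are degenerate at $M_X$. We assume
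that the mediator masses renormalize multiplicatively, as they do when a chiral
symmetry keeps them light. Then\cite{twoloop}
$\dd\ln M_f/\dd\ln\mu=-3\hat C_f+y_f/16\pi^2$. From now on the fermion masses
in ${\cal S}$ are the running masses at $M_X$. Making this replacement in
Eq.(\ref{I1}) and integrating Eq.(\ref{I2}), we obtain
\BE
I(M_R)=21\ln r-\tfrac{21}{2}\ln{\cal S}-K_g-K_Y,
\label{IR}
\EE
with
\begin{align}
K_g&=15\,\ell+\int\dd\ln\mu\,\Big[-(63-3T_3^S)\,u_3+(42-3T_2^S)\,u_2
+\sum_fq_f\hat C_f-2\sum_hq_h\hat C_h\Big],
\label{Kg}\\
K_Y&=\frac13\int\frac{\dd\ln\mu}{16\pi^2}\sum_fq_fy_f .
\label{KY}
\end{align}
Here $\ell=\ln(a_2/a_3)$ is evaluated at $M_R$. The integrals run from $M_R$ to
$M_X$, and the sums include the fields lighter than $\mu$. A spinor with a mass
of order $M_X$ changes these integrals only beyond NLO.

For mediators in the $\mathbf{10}$ and $\mathbf{45}$ the integrand of $K_Y$ is
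proportional to
\BE
\tfrac13\sum_fq_fy_f=y_D-y_\Phi+2\,(y_O+y_U-y_Q-y_\Sigma),
\label{yuk}
\EE
where each $y$ is now traced over flavor. This vanishes whenever the Yukawa
couplings are $SO(10)$ symmetric, even though the Higgs spinor is split. The
reason is that the Yukawa term of Eq.(\ref{beta}) is then linear in the
projector on the light Higgs components, and the selection rule applies.
Explicitly, one has $y_D=y_\Phi$ and $y_U:y_Q:y_\Sigma:y_O=2:1:1:0$. For
arbitrary couplings the $y$ are nonnegative. If none exceeds $y_{\max}$ and
$L\le20$, then $|K_Y|\le5Ly_{\max}/16\pi^2<0.64\,y_{\max}$.

At $\mu=M_R$, Eq.(\ref{match}) applied to $W_R^\pm$ gives
$a_1=\frac35a_2+\frac25a_B-\frac15$, as in Ref.~\cite{CHHL}. This means that
$J=2I-1$.

The vev of $\chi_R$ also mixes five SM components of the mediators with the
families. They are $D$, the doublet $\Phi$, the doublet of hypercharge $1/6$ in
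$Q$, the singlet $U$, and the charged $SU(2)_R$ component of $\Sigma$. Let
$M_f$ and $x_f$ be the mass and Yukawa matrices of one of them, and let
$\xi_f=M_f^{-1}x_fw/\sqrt2$. The mixing multiplies the product of its heavy
masses by $e^{\omega_f/2}$, where $\omega_f=\ln\det(1+\xi_f\xi_f^\dagger)$. The
five Dirac fermions have $5T_1-9T_2+4T_3=3,-3,-9,6,3$ for each Weyl component.
By Eq.(\ref{match}),
\BE
J(M_R)=2I(M_R)-1-2\Omega,\qquad
\Omega=(\omega_D-\omega_\Phi)+2(\omega_U-\omega_Q)+(\omega_\Sigma-\omega_Q).
\label{JR}
\EE
Thus $\Omega$ vanishes in the seesaw limit $\xi_f\to0$, and also for any
$SU(5)$ symmetric mixing.

Below $M_R$ the SM beta functions\cite{twoloop} give
\BE
\frac{\dd J}{\dd\ln\mu}=-21+84u_3+\frac{21}{2}u_2-\frac{81}{10}u_1
+\frac{3y_t^2}{16\pi^2},
\EE
where $y_t$ is the top Yukawa coupling. Integrating from a scale $\mu_0$, whose
values carry a superscript $0$, we find $J(M_R)=J^0-21\ln(M_R/\mu_0)+K_0$, with
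\BE
K_0=12\ln\frac{a_3}{a_3^0}+\frac{63}{19}\ln\frac{a_2}{a_2^0}
+\frac{81}{41}\ln\frac{a_1}{a_1^0}
+\frac{3}{16\pi^2}\int_{\mu_0}^{M_R}y_t^2\,\dd\ln\mu .
\label{K0}
\EE
Combining this with Eqs.(\ref{IR}) and (\ref{JR}) we arrive at the sum rule
\BE
M_R\,\frac{M_{PS}^2}{M_X^2}=\Lambda_*\,{\cal S}\,Z,
\label{sumrule}
\EE
where
\BE
\Lambda_*=\mu_0\exp\frac{J^0+K_0+1+2K_g}{21},\qquad
Z=\exp\frac{2(K_Y+\Omega)}{21}.
\label{LZ}
\EE
The factor $Z$ contains all the dependence on the Yukawa couplings of the
mediators. The part due to $K_Y$ changes $\ln M_R$ by at most about
$0.06\,y_{\max}$. If only one family mixes appreciably, and the $\xi_f$
compared in Eq.(\ref{JR}) differ by at most a factor $\kappa$, the part due to
$\Omega$ lies between $\kappa^{-16/21}$ and $\kappa^{16/21}$.

At $\mu_0=200$ GeV the SM couplings are\cite{martin} $g_3=1.152514$,
$g_2=0.646832$, $g'=0.358852$ and $y_t=0.9238$, for $\alpha_s(M_Z)=0.1179$.
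Hence $(a_1^0,a_2^0,a_3^0)=(367.88,\,188.71,\,59.44)$ and $J^0=378.76$. We
evaluate the NLO terms at $\ln(M_R/\mu_0)=17.5$, that is
$M_R\simeq8\times10^9$ GeV, where
\BE
a_{1R}=296.1,\qquad a_{2R}=244.1,\qquad a_{3R}=181.9,\qquad \ell=0.294 .
\EE
The terms of Eq.(\ref{K0}) are then $K_0=13.42+0.85-0.43+0.17=14.01$, and
\BE
\Lambda_*=2.78\times10^{10}\ {\rm GeV}\times e^{2K_g/21}.
\label{Lnum}
\EE
Evaluating $K_0$ at a scale four times larger would change $\Lambda_*$ by
$3\%$, an effect of the next order. An error of $0.0009$ on $\alpha_s(M_Z)$
changes it by $8\%$.

It remains to bound $K_g$ without knowing the spectrum. We allow any number of
fermionic $\mathbf{10}$'s and $\mathbf{45}$'s, each degenerate at $M_X$, with
arbitrary masses above $M_R$. We also allow any parity symmetric set of
vector-like spinor fermions, and the colored partners of $\chi_{L,R}$, with
arbitrary masses well above $M_R$. All other scalars have masses of order
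$M_X$. We make three assumptions on the one-loop trajectories:
\begin{enumerate}
\item[(i)] $\alpha_G\le0.1$, that is $a_G\ge a_m=20\pi$;
\item[(ii)] $L\le20$, which takes $M_X$ up to the reduced Planck mass;
\item[(iii)] $\alpha_3/\alpha_2$ stays between $1$ and its value at $M_R$.
\end{enumerate}

For this content $I=0$ along the one-loop trajectory, so that
$a_B-a_2=2(a_2-a_3)\ge0$. Let $p=u_3-u_2$ and $p'=u_2-u_B$. Then
$p'=2p\,a_3/a_B$, and by (iii)
\BE
0\le p'\le2p,\qquad p\le\rho\,u_3,\qquad\rho=1-a_{3R}/a_{2R}=0.255 .
\EE
From Table~\ref{tab}, a $\mathbf{10}$ contributes
$4u_3-\frac92u_2+\frac12u_B=4p-\frac12p'$ to $\sum_fq_f\hat C_f$, and a
$\mathbf{45}$ contributes $18u_3-21u_2+3u_B=18p-3p'$. Their contributions to
each $b_i$ are $2/3$ and $16/3$. If $b_m(\mu)$ is the total contribution of the
mediators lighter than $\mu$, it follows that
\BE
\tfrac94\,b_m\,p\;\le\;\sum_fq_f\hat C_f\;\le\;6\,b_m\,p .
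\label{tensor}
\EE

The remaining terms in the integrand of Eq.(\ref{Kg}) equal
$-\frac{45}{2}u_3-\frac{81}{2}p$ below the mass of the colored Higgs partners,
and $-21u_3-36p$ above it. In both cases they lie between
$-(\frac{45}{2}+\frac{81}{2}\rho)u_3$ and $-21u_3$. Define
${\cal U}_i=\int u_i\,\dd\ln\mu$. Since $b_m\le b_3+7$ and
$\int b_3u_3\,\dd\ln\mu=\ln(a_{3R}/a_G)$, we obtain
\BE
15\ell-\left(\tfrac{45}{2}+\tfrac{81}{2}\rho\right){\cal U}_3\;\le\;K_g\;\le\;
15\ell+6\rho\ln\frac{a_{3R}}{a_m}-(21-42\rho)\,{\cal U}_3 .
\label{Kgen}
\EE

Each threshold increases $b_i$, so $a_i$ is a concave function of $\ln\mu$. It
therefore lies above the straight line from $a_{iR}$ to $a_m$, and
\BE
{\cal U}_i\le L\,\frac{\ln(a_{iR}/a_m)}{a_{iR}-a_m},\qquad i=2,3.
\label{chord}
\EE
With (ii) this gives $0<{\cal U}_3<0.179$. Then Eq.(\ref{Kgen}) yields
$-1.5<K_g<6.1$, and
\BE
2.4\times10^{10}\ {\rm GeV}<\Lambda_*<5.0\times10^{10}\ {\rm GeV}.
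\label{wide}
\EE

To see what this means, consider one vector-like set of lepton doublets and
their parity partners, lying six decades below $M_X$. It splits the $a_i$ by
$\Delta=2\ln10^6\simeq28$, about three times the largest value allowed in
Ref.~\cite{CHHL}. It lowers $M_X$ by a factor
$10^{24/23}$. Nevertheless it leaves $M_R$ unchanged at one loop, and
$\Lambda_*$ stays within the window (\ref{wide}).

The bound is much tighter when all the extra spinors have masses of order $M_X$.
In that case only assumption (i) is needed. The difference
$a_2-a_3=\frac{23}{6}\ln(M_X/\mu)$ does not depend on the mediators, so that
$p\ge0$ and $L=16.22$. Integrating
$\dd\ln(a_3/a_2)/\dd\ln\mu=7u_3-\frac{19}{6}u_2-b_mp$ gives
\BE
\int b_m\,p\;\dd\ln\mu=7\,{\cal U}_3-\tfrac{19}{6}\,{\cal U}_2-\ell .
\EE
Inserting this and Eq.(\ref{tensor}) in Eq.(\ref{Kg}), we find
\BE
\tfrac{51}{4}\ell-\tfrac{189}{4}{\cal U}_3+\tfrac{267}{8}{\cal U}_2
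\;\le\;K_g\;\le\;
9\ell-21({\cal U}_3-{\cal U}_2)+\tfrac12{\cal U}_2 .
\EE

At fixed $a_2-a_3\ge0$, the integrand
$-\frac{189}{4}u_3+\frac{267}{8}u_2$ of the lower bound increases with $a_2$.
It is therefore smallest on the straight lines of Eq.(\ref{chord}), where
${\cal U}_3=0.1448$ and ${\cal U}_2=0.1215$. This gives $K_g\ge0.96$. In the
upper bound, $p$ decreases with $a_2$, so ${\cal U}_3-{\cal U}_2$ is smallest
when there are no mediators. In that case $a_G=295.5$,
${\cal U}_3=\frac17\ln(a_G/a_{3R})=0.0693$ and
${\cal U}_2=\frac{6}{19}\ln(a_G/a_{2R})=0.0603$. Bounding the last term by
Eq.(\ref{chord}) gives $K_g\le2.52$. For any number of mediators and any choice
of their masses, we conclude that
\BE
3.0\times10^{10}\ {\rm GeV}<\Lambda_*<3.6\times10^{10}\ {\rm GeV}.
\label{narrow}
\EE

The ratio $r$ depends on the Higgs sector. It is known that $r=2$ for a
$\mathbf{45}$ and $r=\sqrt2$ for a $\mathbf{210}$, and that a $\mathbf{54}$
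lowers it\cite{HH2}. A general bound follows from the Casimir operators
$C_{10}$ and $C_6$ of $SO(10)$ and $SO(6)$. The generators of $U(3)$ and
$SO(4)$ annihilate any vev that preserves $G_{LR}$. Tracing the tree-level
vector mass matrix over the $6$ and the $24$ broken generators, we get
\BE
6M_{PS}^2=c\,\langle C_6\rangle,\qquad
24M_X^2=c\,\langle C_{10}-C_6\rangle ,
\EE
where $c$ is a common constant and the expectation values are summed over all
the vevs.

We decompose the vevs into irreducible representations of $SO(6)$. Those that
contain a $U(3)$ singlet have highest weight $(j,j,0)$ with integer $j$, and
$C_6=2j(j+3)$. By the interlacing branching rules\cite{GW}, such a
representation can occur in an $SO(10)$ representation of highest weight
$\lambda$ only if $\lambda_1\ge\lambda_2\ge j$. Then
\BE
C_{10}=\sum_{k=1}^5\lambda_k(\lambda_k+10-2k)\ge2j(j+7).
\EE
Thus $C_{10}-C_6\ge8j$, and $4C_6\le(j+3)(C_{10}-C_6)$ on every component.
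Summing over the components,
\BE
r^2\le j_{\max}+3 ,
\label{rbound}
\EE
with equality for $\lambda=(j,j,0,0,0)$. The smallest representation with
$\lambda_2\ge2$ is the $\mathbf{770}$\cite{slansky}. For any Higgs sector made
of smaller $SO(10)$ representations we have $r\le2$. The windows (\ref{wide})
and (\ref{narrow}) then imply, respectively,
\BE
M_R>6.0\times10^9\ {\rm GeV}\times{\cal S}Z,\qquad
M_R>7.5\times10^9\ {\rm GeV}\times{\cal S}Z .
\EE

The factor ${\cal S}$ can be read from Table~\ref{tab}. If the masses in a
tensor sector lie within a factor $\eta$ of each other, that sector changes
$M_R$ by at most a factor $\eta^{\sigma}$. The exponent is $\sigma=4/21$ for a
fermionic $\mathbf{10}$, $16/21$ for a fermionic $\mathbf{45}$, and $10/21$ for
the Higgs sector $\mathbf{45}+\mathbf{54}$.

For the smallest Higgs sector, $\mathbf{45}+\mathbf{16}$, the only charged
physical tensor scalars are $O$ and $\Sigma$. They are the pseudo-Goldstone
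bosons stabilized at one loop\cite{BDM}. With unsplit mediators and superheavy
extra spinors, the NLO prediction is
\BE
M_R=(7.5\text{--}9.0)\times10^{9}\ {\rm GeV}\times
\left(\frac{M_O}{M_\Sigma}\right)^{2/21}Z .
\label{minimal}
\EE
The entire scalar potential enters through a single ratio, and a factor of $100$
in that ratio moves $M_R$ by a factor of only $1.55$.

The closeness of Eq.(\ref{minimal}) to the one-loop value of
Ref.~\cite{siringo} is accidental. The NLO terms raise the scale by a factor of
about $2.4$, and $r=2$ lowers it by a factor of $4$. For ${\cal S}Z=1$ we find
$w\simeq3\times10^{10}$ GeV, so the ratio $v/w\approx10^{-8}$ between the
electroweak and parity breaking vevs, used there for the neutrino seesaw, is
confirmed. On the other hand, the fit of neutrino masses and leptogenesis in
Ref.~\cite{CHHL} needs $M_R\gtrsim2\times10^{12}$ GeV. By Eqs.(\ref{sumrule})
and (\ref{wide}), spinor thresholds cannot bridge this gap. It requires $r$ of
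order $0.1$, strongly split tensors, or large operators of the unprotected
kind.

In summary, the combination of couplings that fixes the parity breaking scale of
the minimal LR model vanishes on each component of the $SO(10)$ spinor. As a
result the NLO sum rule (\ref{sumrule}) is free of superheavy spinor thresholds,
of the extra $E_6$ gauge bosons and of the dimension-five operator of the
$\mathbf{210}$. Its constant is confined to the windows (\ref{wide}) and
(\ref{narrow}) for all the spectra described above, and its gauge boson mass
ratio obeys the sharp bound (\ref{rbound}). At the renormalizable level the
remaining freedom lies in $r$, in the tensor splittings and in the mediator
Yukawa couplings, and the dependence on each of them is explicit.

\end{document}
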